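\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\newtheorem{obs}[equation]{Observation}
\newtheorem{conj}[equation]{Conjecture}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\out}{out}
\newcommand{\E}{\mathbb{E}}

\title{Exact Criteria and Thresholds for\\ Sidorenko-Type Inequalities Between Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For trees $H$ and $T$, write $H\succcurlyeq T$ if the homomorphism densities satisfy $t(H,G)^{e(T)}\geq t(T,G)^{e(H)}$ for all graphs $G$. Behague, Crudele, Noel and Simbaqueba showed that two simple necessary conditions on the colour classes of $H$ are sufficient when $T$ is a star or $P_4$. We determine all trees $T$ for which they are sufficient, and all $T$ for which they are sufficient with finitely many exceptions. For every large odd $k$, we also prove that all trees with at least $k\lceil\frac12\csc\frac{\pi}{2k-4}\rceil$ edges satisfy $H\succcurlyeq P_{k+1}$, and that this number cannot be lowered by one. This gives an exact form of a conjecture of the same authors.
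\end{abstract}

\section{Introduction}

The \emph{homomorphism density} $t(H,G)$ is the probability that a uniformly random map $V(H)\to V(G)$ sends every edge of $H$ to an edge of $G$. Let $e(H)$ be the number of edges of $H$. For graphs $H$ and $T$ with at least one edge, we write $H\succcurlyeq T$, and say that $H$ \emph{dominates} $T$, if
\[t(H,G)^{e(T)}\geq t(T,G)^{e(H)}\quad\text{for every graph }G.\]
This relation is transitive, and $H\succcurlyeq K_2$ is Sidorenko's inequality for $H$.

Let $P_n$ and $S_n$ denote the path and the star on $n$ vertices. Every tree dominates $K_2$~\cite{Sid91}, and Hoffman~\cite{Hof} proved that $S_n\succcurlyeq P_n$. Results of Godsil (see~\cite{ES}) and Sa\u{g}lam~\cite{Sag} give $P_n\succcurlyeq P_{2r}$ for all $n\geq 2r$; see~\cite{BR} for another proof. The optimal exponents for all pairs of paths are now known~\cite{Sto,BRRW}. Leontovich~\cite{Leo} and Sidorenko~\cite{Sid94} compared general trees of the same order.

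Behague, Crudele, Noel and Simbaqueba~\cite{BCNS} studied arbitrary pairs of trees. Let $\sigma(H)$ be the size of the smaller colour class of a tree $H$. By~\cite[Lemma~4.1 and Corollary~5.2]{BCNS}, the relation $H\succcurlyeq T$ implies
\begin{equation}\label{eq:nec}
e(H)\geq e(T)\qquad\text{and}\qquad \frac{e(H)}{\sigma(H)}\geq\frac{e(T)}{\sigma(T)}.
\end{equation}
Call a tree $H$ an \emph{exception} for $T$ if it satisfies \eqref{eq:nec} but does not dominate $T$. Their two characterization theorems can then be stated together.

\begin{thm}[{\cite[Theorems~1.6 and~1.7]{BCNS}}]\label{th:old}
Stars and $P_4$ have no exceptions.
\end{thm}

Our first result determines exactly how far this extends. For $d\geq2$, the \emph{twin star} $W_d$ consists of two copies of $K_{1,d}$ sharing one leaf. In particular, $W_2=P_5$.

\begin{thm}\label{th:class}
Let $T$ be a tree with at least one edge.
\begin{enumerate}
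\item[(a)] If $T$ is a star, a twin star, $P_4$ or $P_6$, then $T$ has no exceptions.
\item[(b)] If $T=P_{2r}$ with $r\geq4$, then $T$ has at least one exception, but only finitely many.
\item[(c)] Every other tree $T$ has infinitely many exceptions.
\end{enumerate}
\end{thm}

The finiteness in (b) was conjectured in~\cite[Conjecture~8.1]{BCNS}. Our second result finds the exact size of the largest exception for long paths. For odd $k\geq3$, let $m_0(k)$ be the least integer such that every tree with at least $m_0(k)$ edges dominates $P_{k+1}$, and put
\[\rho_k:=\frac{1}{2\sin\left(\frac{\pi}{2k-4}\right)}.\]

\begin{thm}\label{th:exact}
For every odd $k\geq3$ we have $m_0(k)\geq k\lceil\rho_k\rceil$. Equality holds for $k\in\{3,5\}$ and for all sufficiently large odd $k$.
\end{thm}

We do not prove equality for the finitely many remaining values of $k$. The next bound holds for every $k$, and also covers paths with an even number of edges. Let $\Delta(H)\geq0$ be the difference between the sizes of the colour classes of $H$.

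\begin{thm}\label{th:quad}
Let $k\geq3$ and let $H$ be a tree with at least $64k^2$ edges. If $k$ is odd or $\Delta(H)\geq2$, then $H\succcurlyeq P_{k+1}$.
\end{thm}

For even $k$, condition \eqref{eq:nec} forces $\Delta(H)\geq1$. Theorem~\ref{th:class}(c) shows that, for even $k\geq6$, the hypothesis $\Delta(H)\geq2$ cannot be weakened to $\Delta(H)\geq1$, however large $H$ is.

Section~\ref{sec:LP} recalls the linear program of Kopparty and Rossman~\cite{KR}, on which all of our proofs rest, and proves Theorem~\ref{th:quad}. Section~\ref{sec:small} treats twin stars and $P_6$. In Section~\ref{sec:exc} we construct exceptions, which completes the proof of Theorem~\ref{th:class} and gives the lower bound in Theorem~\ref{th:exact}. The matching upper bound occupies Sections~\ref{sec:limbs} and~\ref{sec:long}. Section~\ref{sec:end} contains some remarks and open problems.

\section{Linear Programs and Costs}\label{sec:LP}

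Throughout, $H$ and $T$ are trees with at least one edge, $m:=e(H)$, $M:=m/e(T)$ and $\Delta:=\Delta(H)$. For a homomorphism $\varphi:H\to T$, let $\mu_\varphi(v)$ and $\mu_\varphi(e)$ count the vertices mapped to $v$ and the edges mapped to $e$. Normalizing the variables of the Kopparty--Rossman program gives the following criterion.

\begin{thm}[{\cite{KR}; see \cite[Theorem~2.15]{BCNS}}]\label{th:LP}
We have $H\succcurlyeq T$ if and only if there is a random homomorphism $\varphi:H\to T$ with $\E\mu_\varphi(e)=M$ for all $e\in E(T)$ and $\E\mu_\varphi(v)\leq M$ for all $v\in V(T)$.
\end{thm}

We call such a $\varphi$ \emph{feasible}. The constraint at a leaf of $T$ follows from the constraint at its edge.

The \emph{charge} of $x\in V(H)$ is $q(x):=2-d_H(x)$, and the charge of a set is the sum over its elements. The whole tree has charge $2$, its colour classes have charges $1\pm\Delta$, and deleting an edge leaves two components of charge $1$ each. Degrees, leaves and charges in a subtree of $H$ are always those of $H$.

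Let $P:=P_{k+1}$ have vertices $0,\dots,k$, and let \emph{edge $i$} join $i-1$ to $i$. For $0<i<k$, the charge $q(\varphi^{-1}(i))$ equals $2\mu_\varphi(i)$ minus the number of edges mapped to edge $i$ or $i+1$. So, for $T=P$, the vertex constraints may be replaced by
\begin{equation}\label{eq:charge}
\E\,q(\varphi^{-1}(i))\leq0\qquad(0<i<k).
\end{equation}

\begin{lem}\label{lem:dual}
Let $k\geq3$ and $H\not\succcurlyeq P$. Then there are non-negative numbers $w_1,\dots,w_k$ on the edges and $h_0,\dots,h_k$ on the vertices of $P$, invariant under the reflection of $P$, such that $\sum_i w_i=1$, $\min_i w_i=0$, $h_0=h_k=0$, and every homomorphism $\varphi:H\to P$ satisfies
\[\cost(\varphi):=\sum_{e\in E(H)}w_{\varphi(e)}+\sum_{x\in V(H)}q(x)h_{\varphi(x)}>M.\]
\end{lem}

\begin{proof}
By Theorem~\ref{th:LP}, \eqref{eq:charge} and Farkas' Lemma, there are real $w_i$ and non-negative $h_i$, with $h_0=h_k=0$, such that $\cost(\varphi)>M\sum_iw_i$ for all $\varphi$. Average these numbers with their reflections. The inequalities are strict, so a small symmetric perturbation makes $w$ non-constant. Adding a constant to $w$ changes both sides equally. Hence we may subtract $\min_iw_i$ and rescale.
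\end{proof}

The two sums are the \emph{weight} and the \emph{potential} of $\varphi$. We use the same terms for homomorphisms from subtrees of $H$. The \emph{free edge} is the least $i_0$ with $w_{i_0}=0$. The \emph{parity} of a homomorphism records which colour class goes to the even vertices. When $k$ is odd, reflection changes the parity and preserves the cost.

\begin{obs}\label{obs:route}
If $u,v\in V(P)$ and $\lambda-|u-v|$ is even and non-negative, then some walk of length $\lambda$ from $u$ to $v$ uses every edge other than $i_0$ at most twice. In particular, it has weight at most $2$.
\end{obs}

\begin{proof}
Go straight from $u$ to $v$. At a vertex nearest to the free edge, spend the surplus on one detour towards that edge and back, oscillating on it if it is reached.
\end{proof}

To \emph{route} a path of $H$ whose ends have been mapped is to map it to this walk. The next lemma implies Theorem~\ref{th:quad}. Its device of mapping a tree onto one edge and then moving some leaves comes from~\cite[Section~5]{BCNS}.

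\begin{lem}\label{lem:few}
Let $k\geq3$, and suppose that $k$ is odd or $\Delta\geq2$. If $M\geq8$ and $H\not\succcurlyeq P$, then $H$ has fewer than $16k$ leaves and fewer than $64k^2$ edges.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:dual}. Let $\ell$ be the number of leaves and let $\eta:=\max_jh_{2j}$. For odd $k$, symmetry gives $\eta=\max_ih_i$. Choose a random parity in which the larger class is even with probability $1/2$ if $k$ is odd, and $(\Delta+1)/(2\Delta)$ if $k$ is even. The expected charges of the even and odd classes are $(1,1)$ in the first case and $(2,0)$ in the second. The expected number $\ell'$ of even leaves is at least $\ell/4$.

Mapping $H$ onto edge $i$ has expected cost at most $mw_i+2\eta$, so $2\eta>M$. Mapping $H$ onto edge $2j$ and then moving all even leaves to $2j-2$ gives
\[0<mw_{2j}+2\eta+\ell'(w_{2j-1}+h_{2j-2}-h_{2j}).\]
Summing up to an index with $h_{2j}=\eta$ yields $\ell'\eta\leq m+k\eta+\ell'$. If $\ell\geq16k$, then $\eta\leq M/4+\eta/4+1$, and so $2\eta\leq M$. Thus $\ell<16k$.

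The vertices of non-zero charge cut $H$ into fewer than $2\ell$ paths. We place these vertices so that the potential is non-positive, and route all of the paths. The cost is then less than $64k$, which is a contradiction if $m\geq64k^2$. For even $k$, place them all on edge $1$, with the larger class at $0$. For odd $k$, fix a parity and delete an edge of one of the paths which has length at least $k$; there is one if $m\geq64k^2$. Each component has charge $1$, so its odd class or its even class has non-positive charge. Place its charged vertices on edge $1$ or on edge $k$, respectively.
\end{proof}

\section{Twin Stars and the Six-Vertex Path}\label{sec:small}

Together with Theorem~\ref{th:old}, the two lemmas in this section prove Theorem~\ref{th:class}(a).

\begin{lem}
Let $d\geq2$. If $m\geq2d$ and $m\geq d\sigma(H)$, then $H\succcurlyeq W_d$.
\end{lem}

\begin{proof}
Here $M=m/(2d)\geq1$ and $\sigma(H)\leq2M\leq m+1-\sigma(H)$. So there is a random colour class $C$ of $H$ with $\E|C|=2M$. Map all of $C$ to one centre of $W_d$, chosen uniformly. Send each remaining vertex to the shared leaf $y$ with probability $\beta$ if it is a leaf and $\alpha$ if it is not. If it is not sent to $y$, send it to a uniformly random other neighbour of the chosen centre.

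Increase $\alpha$ from $0$ to $1$, and then $\beta$ from $0$ to $1$, stopping when the expected degree sum of $\varphi^{-1}(y)$ reaches $2M$. By symmetry, $\E\mu_\varphi$ now equals $M$ on every edge and at both centres. If $\beta=0$, then only vertices of degree at least two go to $y$, so $\E\mu_\varphi(y)\leq M$. Otherwise $\alpha=1$, and
\[\E\mu_\varphi(y)=2M-\E\sum_{x\notin C}(d_H(x)-1)=2M-\E(|C|-1)=1\leq M.\qedhere\]
\end{proof}

\begin{lem}\label{lem:P6}
If $m\geq5$, then $H\succcurlyeq P_6$.
\end{lem}

\begin{proof}
By the results quoted in the introduction, we may assume that $H$ is neither a path nor a star. Call a vertex \emph{outer} if it has $j\geq1$ leaf neighbours and exactly one other neighbour. There are at least two outer vertices.

Suppose that $H\not\succcurlyeq P_6$ and apply Lemma~\ref{lem:dual}. Identifying $i$ with $5-i$ turns $P_6$ into the path $0,1,2$ with a loop of weight $w_3$ at $2$. Every homomorphism from $H$ to this graph lifts to $P_6$, and so costs more than $1=2w_1+2w_2+w_3$.

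\emph{Case $w_3=0$.} In this case, vertices that are not mentioned go to $2$. Sending two leaves to $1$ costs $2w_2+2h_1$, so $h_1>w_1$. If an outer vertex $u$ has $j\geq2$ leaf neighbours, send them to $0$, and send $u$ and one further leaf to $1$. This costs $jw_1+2w_2-(j-2)h_1\leq1$. Otherwise, take two outer vertices, which are non-adjacent as $H\neq P_4$. Sending them to $1$ and their leaves to $0$ costs $1$. Both outcomes are impossible.

\emph{Case $w_2=0$.} Map $H$ onto edge $2$. If $\Delta\geq1$, put the larger class at $2$ with probability $(\Delta+1)/(2\Delta)$. The expected charges at $1$ and $2$ are then $0$ and $2$. The larger class has at least $\Delta+1$ leaves, so the expected number of leaves at $2$ is at least $(\Delta+1)^2/(2\Delta)\geq2$. Moving on average two of them to $0$ gives expected cost $2w_1\leq1$. If $\Delta=0$, then both classes contain a leaf and one class contains two. Put that class at $2$, move two of its leaves to $0$, and move a leaf of the other class to $2$. This costs $2w_1+w_3=1$.

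\emph{Case $w_1=0$.} In this case, vertices that are not mentioned go onto edge $1$. Putting the smaller class at $1$ costs $(1-\Delta)h_1$, so $\Delta=0$ and $h_1>1$. Sending an outer vertex and its $j$ leaves to $2$ costs $w_2+jw_3+h_2-(j-1)h_1\leq w_2+w_3+h_2$. Hence $h_2>w_2$.

For an edge $uv$, let $\gamma(u,v)$ be the charge of the colour class of $v$ in the component of $H-uv$ containing $v$. Sending $u$ and $v$ to $2$ costs
\[1+(d_H(u)+d_H(v)-4)(w_2-h_2)-2(\gamma(u,v)-1)h_1.\]
So $\gamma(u,v)\geq1$ implies $d_H(u)+d_H(v)\leq3$. Taking $v$ to be a leaf shows that the neighbour of every leaf has degree two. Let $xyu$ be a path starting at a leaf $x$. Then $\gamma(u,y)=0$, while $\sum_{v\sim u}\gamma(u,v)=1$. Thus $u$ has a neighbour $v\neq y$ with $d_H(u)+d_H(v)\leq3$. This forces $H=P_4$, a contradiction.
\end{proof}

\section{Constructing Exceptions}\label{sec:exc}

\subsection{Paths}

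\begin{lem}\label{lem:lower}
Let $k\geq7$ be odd and $D:=\lceil\rho_k\rceil$. Some tree with $kD-1$ edges does not dominate $P_{k+1}$.
\end{lem}

\begin{proof}
Join $c_1$ and $c_2$ by a path of length $(k-4)D+1$. At each $c_i$, attach one leaf and $d:=D-1$ paths of length two, called \emph{legs}. The resulting tree $H$ has $kD-1$ edges. Suppose that $\varphi:H\to P$ is feasible.

Write $k=2n+1$ and $\theta:=\pi/(k-2)$. For $0\leq j\leq n$, put $h_{2j}=h_{k-2j}:=\alpha_j:=\sin(j\theta)$. Since $(n-\frac12)\theta=\pi/2$, we have
\[\alpha_j-\alpha_{j-1}=\alpha_{n-j}/\rho_k\geq0\qquad(1\leq j\leq n).\]
If $\varphi(c_i)=2j$ with $j\geq1$, then $c_i$, its leaf and its legs have potential at least
\[\alpha_{n-j}-d(\alpha_j-\alpha_{j-1})=(1-d/\rho_k)\alpha_{n-j}.\]
If $\varphi(c_i)=0$, they have potential at least $\alpha_n$. As $d<\rho_k$, and by symmetry, this potential is always non-negative, and is positive unless $\varphi(c_i)\in\{1,k-1\}$. The expected total potential is non-positive by \eqref{eq:charge}. So, almost surely, both $c_i$ go to $\{1,k-1\}$.

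No other vertex has negative charge. Hence \eqref{eq:charge} shows that no leaf goes to $\{2,\dots,k-2\}$, and so the end of each leg has the same image as its $c_i$. All $4D$ edges incident to $c_1$, $c_2$ or the end of a leg therefore go to the edges $1,2,k-1,k$. Thus $4D\leq4M$, which is false.
\end{proof}

Here $D\geq2$, and for odd $k$ every tree with $m\geq k$ satisfies \eqref{eq:nec} for $T=P_{k+1}$. So this tree is an exception, and Theorem~\ref{th:class}(b) follows from Theorem~\ref{th:quad}. Since $\lceil\rho_3\rceil=\lceil\rho_5\rceil=1$, we have also proved all of Theorem~\ref{th:exact} apart from the upper bound for large $k$.

\subsection{Diameter}

The next lemma is a variant of the radius conditions in~\cite{Leo} and~\cite[Lemma~6.2]{BCNS}.

\begin{lem}\label{lem:diam}
If $H\succcurlyeq T$, then $\diam(H)\leq M\diam(T)+e(T)$.
\end{lem}

\begin{proof}
Let $\varphi$ be feasible. Orient $H$ away from one end of a longest path $Q$. Write $M-p(v)$ for the expected number of arcs whose head is mapped to $v$. Then $p\geq0$ and $\sum_vp(v)=M$.

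Let $uv\in E(T)$, and let $T_v$ be the component of $T-uv$ containing $v$. The expected number of arcs mapped to $(u,v)$ is $\sum_{x\in T_v}(M-p(x))-Me(T_v)=M-p(T_v)$. So the expected number mapped to $(v,u)$ is $p(T_v)$. The image of $Q$ crosses $uv$ in alternating directions, and hence at most $2p(T_v)+1$ times on average.

Apply this with $v$ the end further from the centre of $T$. If $T$ has a central edge, use the bound $M$ for that edge instead. The terms $p(T_v)$ sum to at most $M\lfloor\diam(T)/2\rfloor$, which gives the result.
\end{proof}

\subsection{All Remaining Trees}

\begin{proof}[Proof of Theorem~\ref{th:class}(c)]
Let $e:=e(T)$ and $s:=\sigma(T)\geq2$. For each integer $M>e$, we construct an exception with $eM$ edges and $\sigma(H)\leq sM$.

Always $\diam(T)\leq\min\{e,2s\}$. If this is strict, take a path with $M\min\{e,2s\}$ edges and attach leaves to its second vertex until there are $eM$ edges. This is an exception by Lemma~\ref{lem:diam}.

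Otherwise $\diam(T)=2s$, as $T$ is not a path of even order. So $T$ consists of a path $a_0b_1a_1\cdots b_sa_s$ and further leaves attached to the $b_i$. We will choose $H$ with classes $A,B$ such that $|B|=sM$ and all degrees in $A$ are at most two. Suppose that $\varphi$ is feasible. Since $|A|>sM\geq\sum_i\E\mu_\varphi(b_i)$, almost surely $B$ goes to $\{b_1,\dots,b_s\}$, and $\E\mu_\varphi(b_i)=M$ for all $i$. For $0<i<s$, the set $\varphi^{-1}(a_i)$ has expected size at most $M$ and expected degree sum $2M$. So it almost surely contains no leaf.

Suppose first that $d_T(b_i)\leq e/s$ for some $1<i<s$. We use a near-star, as in~\cite[Theorem~1.8]{BCNS}: attach $sM-1$ legs of length two and $(e-2s)M+2$ leaves to a vertex $c$. Let $p$ be the probability that $\varphi(c)=b_i$. The pendant edges at $b_i$ give
\[p\big((e-2s)M+2\big)\leq(d_T(b_i)-2)M\leq(e-2s)M/s,\]
so $p<1/s$. The other two edges at $b_i$ are covered only by legs which start or end there. Thus $2M\leq p(sM-1)+(M-p)$, so $p>1/s$, a contradiction.

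Now suppose that there is no such $i$. As $T$ is not a twin star, the minimum $\delta\geq2$ of the degrees $d_T(b_i)$ is attained by $j<s$ of these vertices, all lying in $\{b_1,b_s\}$. Give $B$ the degrees $d_T(b_1),\dots,d_T(b_s)$, each repeated $M$ times. Call the $jM$ vertices with prescribed degree $\delta$ \emph{low}, and the others \emph{high}.

Form a path on the high vertices and subdivide $M-1$ of its edges with low vertices. Attach the remaining low vertices, of which there are at most $M+1$, as leaves at high vertices, keeping all degrees at most three. This tree has $jM+M-1$ edges between low and high vertices. Obtain $H$ by subdividing every edge and adding leaves to reach the prescribed degrees.

If $d_T(b_i)=\delta$, then $\varphi^{-1}(b_i)$ has expected size $M$ and expected degree sum $\delta M$, so it contains only low vertices. By counting, all low vertices go to these $j$ vertices. Each path of length two from a low vertex to a high vertex must therefore start on one of the $j$ non-pendant edges at these vertices. Hence $jM+M-1\leq jM$, a contradiction.
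\end{proof}

\section{Limbs}\label{sec:limbs}

In this section and the next, $k=2n+1$ is large, $D:=\lceil\rho_k\rceil=k/\pi+O(1)$, the tree $H$ does not dominate $P$, and $w,h$ are given by Lemma~\ref{lem:dual}. All implied constants are absolute. Let
\[w_\circ:=w_3+\dots+w_{k-2}=1-2w_1-2w_2,\]
and let $\out(i)$ be the weight of the shortest path from $i$ to $\{2,\dots,k-2\}$.

A \emph{limb} is a component $R$ of $H$ minus an edge, rooted at the end $r$ of that edge. The charge of each vertex of $R$ is one minus its number of children. The next lemma is the source of the exact value of the threshold.

\begin{lem}\label{lem:limb}
Every limb $R$ with $e(R)\leq k^{1.95}$ has the following properties.
\begin{enumerate}
\item[(i)] Some $\varphi:R\to P$ has $\cost(\varphi)+\out(\varphi(r))\leq D(w_1+w_2)+0.46Dw_\circ$.
\item[(ii)] Some $\varphi:R\to P$ has $\cost(\varphi)\leq0.45D+h_2$.
\item[(iii)] If $w_1w_2=0$, then some $\varphi:R\to P$ has $\cost(\varphi)\leq0.45D$.
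\end{enumerate}
\end{lem}

The proof takes up the rest of this section. A homomorphism of cost at most $0.45D$ satisfies all three statements, so we assume that
\begin{equation}\label{eq:dear}
\text{every homomorphism $R\to P$ costs more than $0.45D$.}
\end{equation}
In particular, $R$ is not a single vertex. Name the colour classes $A,B$ of $R$ so that $q(A)=1+\tau$ and $q(B)=-\tau$ with $\tau\geq0$. Let $\ell_A\geq1$ be the number of leaves in $A$, and let $J:=\lceil k^{0.97}\rceil$.

\begin{claim}
We have $\tau=0$ and $\ell_A<J$.
\end{claim}

\begin{proof}
Let $A$ be even with probability $(1+\tau)/(1+2\tau)$. The even and odd classes then have expected charges $1$ and $0$. Let $\ell'$ be the expected number of even leaves, and suppose that $\ell'\geq J$. Choose $j\in\{1,\dots,J\}$ uniformly and map $R$ onto edge $2j$. Move each even leaf to $2j-2$ with probability $(J-j+1)/\ell'$. The expected weight is at most $e(R)/J=o(k)$, and the expected potential is
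\[\frac1J\sum_{j=1}^J\big((J-j+1)h_{2j-2}-(J-j)h_{2j}\big)=0.\]
This contradicts \eqref{eq:dear}, so $\ell'<J$.

If $\tau\geq1$, it follows that $R$ has fewer than $3J$ leaves. Place the root and all charged vertices on edge $1$, with $A$ at $0$, and route the paths between them. This costs $O(J)$, again contradicting \eqref{eq:dear}. So $\tau=0$ and $\ell_A=\ell'<J$.
\end{proof}

Call $y\in B$ \emph{plain} if it has a grandparent in $R$, and its parent and all of its descendants in $A$ have degree two. Deleting all plain vertices and their parents leaves a subtree $R_0$ containing $r$. A vertex with no children in $R_0$ is either a leaf in $A$, or a child of a vertex of $A$ of degree at least three. Since $q(A)=1$, the sum of $d_H(x)-2$ over the non-leaves $x\in A$ is $\ell_A-1$. So $R_0$ has at most $3\ell_A-2$ childless vertices. If $\ell_A=1$, then $R_0$ is the path from $r$ to the unique leaf $a\in A$.

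Partition the deleted edges into downward paths, called \emph{twigs}, by continuing each path to a child of greatest height and starting a new path along the edge to every other child. Each twig starts at a vertex of $B$, its \emph{top}, and ends at a leaf in $B$. The number of plain vertices of height less than $2u$ is
\[\kappa_u:=\sum_{\text{twigs }Q}\min\{e(Q)/2,u\}.\]
In particular, $\kappa_1$ is the number of twigs.

\begin{claim}\label{cl:kappa}
For $u\in\{1,3\}$ we have $\kappa_u<\rho_{k+4u-4}$. Thus $\kappa_1\leq D-1$ and $\kappa_3\leq D+O(1)$.
\end{claim}

\begin{proof}
Put $\theta:=\pi/(k+4u-6)$ and suppose, to the contrary, that $2\kappa_u\sin(\theta/2)\geq1$. Obtain $R'$ from $R$ by deleting the plain vertices of height less than $2u$ and their parents. Let $\nu_s$ count the vertices at distance $2s$ from $R'$, so that $\nu_1+\dots+\nu_u=\kappa_u$. These vertices have total charge $\nu_s-\nu_{s+1}$, while $q(B\cap R')=-\nu_1$ and $q(A\cap R')=1$.

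For $1\leq j\leq N:=n+u-1$, define $\psi_j:R\to P$ as follows. Send $B\cap R'$ to $2j$, send $A\cap R'$ to $2j+1$, and send each vertex at distance $i\geq1$ from $R'$ to $2j-i$. Then fold the integers below $0$ onto edge $1$, and those above $k$ onto edge $k$. Put $\alpha_j:=h_{2j}$ for $0\leq j\leq n$, with $\alpha_j:=0$ for $j<0$ and $\alpha_j:=\alpha_n$ for $j>n$. By the symmetry of $h$, the potential of $\psi_j$ is
\[\Phi_j=\alpha_{n-j}-\sum_{s=1}^u\nu_s(\alpha_{j-s+1}-\alpha_{j-s}).\]

Let $p_j:=\sin((N-j)\theta)\geq0$. Since $(n+2u-\frac52)\theta=\pi/2$, we have
\[p_j-p_{j+1}=2\sin(\theta/2)\sin((j+u-1)\theta)\qquad(1\leq j<N).\]
This is increasing in $j$, and equals $2\sin(\theta/2)p_{n-j}$ when $j<n$. The coefficient of $\alpha_n$ in $\sum_jp_j\Phi_j$ is non-positive, and so
\[\sum_{j=1}^Np_j\Phi_j\leq\sum_{i=1}^{n-1}\alpha_i\Big(p_{n-i}-\sum_{s=1}^u\nu_s(p_{i+s-1}-p_{i+s})\Big)\leq\sum_{i=1}^{n-1}\alpha_ip_{n-i}\big(1-2\kappa_u\sin(\theta/2)\big)\leq0.\]
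Choose $\psi_j$ with probability proportional to $p_j$. Each probability is $O(1/k)$, and only $O(1)$ values of $j$ send a given edge of $R$ to a given edge of $P$. So the expected cost is at most $O(e(R)/k)=o(k)$, contradicting \eqref{eq:dear}.
\end{proof}

We now keep $R$ near one end of $P$. Map the ray $0,1,2,\dots$ to $P$ by folding everything beyond the free edge onto that edge, and let $\hat w,\hat h$ be the pullbacks of $w,h$. It suffices to construct homomorphisms to the ray. We have $\sum_i\hat w_i\leq1/2$ by symmetry, and $\hat h_2\leq h_2$. In particular, a twig which uses each edge at most $b$ times on average has expected weight at most $b/2$.

We will always give the two ends of a twig the same image. The charge of its leaf then cancels the unit that its top loses by starting the twig. So the potential can be computed on $R_0$, giving each vertex the \emph{reduced charge} of one minus its number of children in $R_0$. Reduced charges agree with $q$ on $A$ and sum to zero on $B$.

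Define $\varphi_0$ on $R_0$ as follows. If $\ell_A=1$, map each vertex to its distance from $a$. If $\ell_A\geq2$, map the leaves in $A$ to $0$. Map the root and all other vertices of non-zero reduced charge to $2$ or $1$, according to whether they lie in $A$ or $B$. Extend over the $O(J)$ paths between these vertices by walks using each edge at most twice. In both cases, let each twig go straight up the ray from the image of its top, and then straight back.

Put $\varphi_+:=\varphi_0+2$, and obtain $\varphi_-$ from $\varphi_0$ by subtracting $2$ from every value that is at least $2$. Finally, in each of these three maps, move the middle vertex of every twig of length two to the cheaper side of its top.

Let $\xi_\pm$ equal $\varphi_0$ with probability $2/3$ and $\varphi_\pm$ with probability $1/3$. Consider a twig $Q$ whose top is mapped by $\varphi_0$ to the odd vertex $i$.
\begin{itemize}
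\item If $e(Q)=2$, then its weight under $\varphi_0$ is $2\min\{\hat w_i,\hat w_{i+1}\}\leq\hat w_i+\hat w_{i+1}$. A shift by two replaces this pair of edges by a disjoint pair. So its expected weight is at most $1/3$, except under $\xi_-$ with $i=1$, when it is $2\min\{\hat w_1,\hat w_2\}\leq1/2$.
\item If $e(Q)=4$, then $\varphi_0$ uses edges $i+1$ and $i+2$ twice each. The map $\varphi_\pm$ uses two other edges twice each, or edge $1$ four times. So the expected weight is at most $2/3$.
\item If $e(Q)\geq6$, then each map uses each edge at most twice, except that $\varphi_-$ may use edge $1$ four times. As $\varphi_0$ does not use edge $1$, the expected weight is at most $1$.
\end{itemize}
Apart from the one exception noted, each bound equals $\frac13\min\{e(Q)/2,3\}$.

The potential of $\varphi_0$ is $(1-\ell_A)\hat h_2$, and that of $\varphi_+$ is at most $\ell_A\hat h_2$. Hence
\[\E\cost(\xi_+)\leq\frac{\kappa_3}{3}+O(J)+\frac{2-\ell_A}{3}\hat h_2.\]
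By Claim~\ref{cl:kappa}, this proves (ii). It also shows that $\ell_A=1$, by \eqref{eq:dear}.

Now the parent $c$ of $a$ is the only possible top at vertex $1$. Let $d\leq D-1$ be the number of twigs with top $c$, and let $d_1$ of them have length two. The maps $\varphi_0$ and $\varphi_-$ have zero potential, so
\[\E\cost(\xi_-)\leq\frac{\kappa_3-d_1}{3}+2d_1\min\{\hat w_1,\hat w_2\}+O(1).\]
If $w_1w_2=0$ or $d_1\leq D/2$, this is at most $5D/12+O(1)$, contradicting \eqref{eq:dear}. So $w_1,w_2>0$, which settles (iii), and $d_1>D/2$.

We claim that $\varphi_0$ satisfies (i). Only the twigs at $c$ use edges $1$ and $2$. Since $d_1\geq d/2$, their weight on those edges is
\[2d_1\min\{w_1,w_2\}+2(d-d_1)w_2\leq d(w_1+w_2).\]
The later edges have total weight at most $w_\circ/2$, so the twigs contribute at most $(\kappa_3-d_1)w_\circ/2$ there. The weight of $R_0$ and the term $\out(\varphi_0(r))$, taken after folding, add up to at most $w_1+w_2+w_\circ/2$. The total is at most
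\[D(w_1+w_2)+(D/4+O(1))w_\circ.\]
This completes the proof of Lemma~\ref{lem:limb}.\qed

\section{Long Paths}\label{sec:long}

We now finish the proof of Theorem~\ref{th:exact}. Keep the notation from the start of Section~\ref{sec:limbs}, and suppose that $M\geq D$. We will obtain a contradiction by mapping two limbs according to Lemma~\ref{lem:limb}, and most of $H$ onto the free edge.

\subsection{Blocks}

By Lemma~\ref{lem:few}, we can \emph{mark} $O(k)$ vertices, including all charged ones, so that they cut $H$ into $O(k)$ paths of length at most $k$. Call these paths \emph{threads}. A thread is a \emph{link} if its length exceeds $L:=\lceil k^{0.9}\rceil$. Deleting the edges and interior vertices of all links leaves components called \emph{blocks}, with $O(k^{1.9})$ edges in total. The blocks and links form a tree $\mathcal T$, and a block $Y$ has charge $2-d_{\mathcal T}(Y)$.

A \emph{layout} assigns an edge $x_Y$ of $P$ to each block $Y$ so that, for linked blocks, $|x_Y-x_Z|$ is less than the length of their link. Given a layout and a parity, map the marked vertices of each $Y$ onto $x_Y$ and route all threads. The weight is $O(k)$, and therefore
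\begin{equation}\label{eq:layout}
\text{every layout, in either parity, has potential at least $-O(k)$.}
\end{equation}

For an edge $x$ of $P$, let $f(x)$ be the mean of $h$ at its ends, and let $g(x)$ be the value at the even end minus the value at the odd end. Reflection preserves $f$ and negates $g$. A block on edge $x$ whose even and odd classes have charges $q_0$ and $q_1$ has potential
\[(q_0+q_1)f(x)+\tfrac12(q_0-q_1)g(x).\]
Changing the parity negates the second term.

\begin{claim}\label{cl:leaves}
Only $O(k^{0.1})$ blocks have degree other than two in $\mathcal T$.
\end{claim}

\begin{proof}
It suffices to bound the number $N$ of leaves of $\mathcal T$. Let $F:=\max f$. Mapping $H$ onto the free edge in both parities shows that $2F>M$, so $k=O(F)$. Let $\gamma\geq N/2$ be the sum of $|q_0-q_1|/2$ over the leaf blocks, and put $U:=Nf+\gamma g$. Then $U(1)=(N/2-\gamma)h_1\leq0$.

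Let $|x-y|\leq L$. In each parity, put the leaf blocks with $q_0>q_1$ on $y$, and all other blocks on $x$. The two potentials sum to $4f(x)+U(y)-U(x)$. By \eqref{eq:layout}, we have $U(x)-U(y)\leq O(F)$. Starting from edge $1$, this gives $U(x)\leq O(k^{0.1}F)$ for all $x$. Adding this bound for a maximizer of $f$ and for its reflection yields $2NF=O(k^{0.1}F)$.
\end{proof}

\subsection{Corridors}

Let $\mathcal B_0$ consist of the blocks which have degree other than two or contain more than $\sqrt k$ threads. By Claim~\ref{cl:leaves}, $|\mathcal B_0|=O(\sqrt k)$. Let $\mathcal B_1$ consist of the blocks of degree two with $q_0\neq0$. Put
\[\mathcal B:=\begin{cases}\mathcal B_0&\text{if }|\mathcal B_1|\geq k^{0.9},\\ \mathcal B_0\cup\mathcal B_1&\text{otherwise.}\end{cases}\]
The blocks in $\mathcal B$ cut $\mathcal T$ into $|\mathcal B|-1$ paths. Split each of these greedily into subpaths whose links have total length between $2k$ and $3k$, called \emph{corridors}, and a remainder of total length less than $2k$. The remainders have total length $O(k|\mathcal B|)=O(k^{1.9})$. As $m\geq kD$, there are at least two corridors.

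Delete the links and interior blocks of all corridors. The resulting components and the corridors form a tree with at least two edges. Two leaves of this tree are disjoint limbs $R_1,R_2$, each with $O(k^{1.9})$ edges and $O(k^{0.1}|\mathcal B|)$ blocks. They are joined by distinct corridors $C_1,C_2$ to the rest of $H$, which is a subtree $H_0$ of charge zero.

Each $C_i$ has $O(k^{0.1})$ links. Its links and interior blocks contain $O(k^{0.6})$ threads, and the absolute values of their charges sum to $O(k^{0.6})$. Whatever edges are assigned to its end blocks, the layout can be extended so that its interior blocks use only the edges $3,\dots,k-2$. Indeed, we can move monotonically from one end to the other with each step at most the length of the link minus three, and then move each interior value to the nearest point of $[3,k-2]$. With $\Gamma:=\max|g|$, the two corridors then have weight $O(k^{0.6})$ and potential $O(k^{0.6}\Gamma)$.

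Any two homomorphisms $\varphi_i:R_i\to P$ can now be \emph{assembled} into a homomorphism $H\to P$. Map $H_0$ onto the free edge, in a parity for which its cost is non-positive. Reflect each $\varphi_i$ if necessary to match this parity, and fill in $C_1$ and $C_2$ as above.

\begin{claim}
We have $|\mathcal B_1|<k^{0.9}$.
\end{claim}

\begin{proof}
Suppose not. Then only $O(k^{0.6})$ blocks lie outside $H_0$, so $H_0$ contains at least $k^{0.9}/2$ blocks of $\mathcal B_1$. As $g$ takes both of the values $\pm\Gamma$, there are edges $x,y$ with $|x-y|\leq L$ and $|g(x)-g(y)|\geq k^{-0.1}\Gamma$.

For each parity, take the following layout. Put all blocks of $R_i$ on edge $1$ or all on edge $k$, so that their total potential is non-positive, as in Lemma~\ref{lem:few}. Put the blocks of $H_0$ on $x$, except that a block of $\mathcal B_1$ goes on $y$ if this lowers its potential. Then fill in the corridors.

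Before any block is moved to $y$, the potentials of $H_0$ in the two parities cancel. Each of its blocks in $\mathcal B_1$ saves at least $|g(x)-g(y)|$ in one of the parities. So \eqref{eq:layout} gives
\[\tfrac12k^{0.8}\Gamma\leq O(k+k^{0.6}\Gamma),\]
and hence $\Gamma=O(k^{0.2})$. In particular, $h_2=g(2)-g(1)=O(k^{0.2})$. Assembling the homomorphisms from Lemma~\ref{lem:limb}(ii) now gives a cost of at most $0.9D+O(k^{0.8})<M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
By the last claim, $\mathcal B_1\subseteq\mathcal B$. So the interior blocks of the corridors have zero potential wherever they are placed. If $w_1w_2=0$, then assembling the homomorphisms from Lemma~\ref{lem:limb}(iii) costs at most $0.9D+O(k^{0.6})<M$, a contradiction.

Otherwise, the free edge is one of $3,\dots,k-2$. Assemble the homomorphisms $\varphi_i$ from Lemma~\ref{lem:limb}(i), and let $r_i$ be the root of $R_i$. The link leaving $r_i$ is routed straight into $\{2,\dots,k-2\}$, and the rest of the corridor stays in that set. So $C_i$ has weight at most $\out(\varphi_i(r_i))+O(k^{0.6})w_\circ$. The total cost is at most
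\[2D(w_1+w_2)+\big(0.92D+O(k^{0.6})\big)w_\circ\leq D\leq M,\]
contradicting Lemma~\ref{lem:dual}. Thus $m_0(k)\leq kD$ for large odd $k$. The other assertions were proved in Section~\ref{sec:exc}.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

The upper bound in Theorem~\ref{th:exact} needs $k$ to be large, both to find corridors and to absorb error terms. We expect this restriction to be unnecessary.

\begin{conj}
We have $m_0(k)=k\lceil\rho_k\rceil$ for every odd $k\geq3$.
\end{conj}

The first open case says that every tree on at least $15$ vertices dominates $P_8$. For even $k\geq6$, Theorem~\ref{th:quad} and \eqref{eq:nec} decide whether a large tree dominates $P_{k+1}$ unless $\Delta(H)=1$. We do not have a structural description of the exceptions in that case.

Our results on paths combine with recent work to cover all connected graphs $H$. Li, Lin, Liu and Zhang~\cite[Theorem~1.1]{LLLZ} proved that a connected graph $H$ with a cycle and with $H\succcurlyeq K_2$ satisfies $t(H,G)\geq(\lambda/|V(G)|)^{e(H)}$, where $\lambda$ is the spectral radius of $G$. Since $t(P_{k+1},G)\leq(\lambda/|V(G)|)^k$, such a graph dominates every path. So, for odd $k$, a connected graph with at least $m_0(k)$ edges dominates $P_{k+1}$ if and only if it satisfies Sidorenko's inequality.

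\end{document}
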